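\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{problem}[theor]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\CC{({\mathbb C}^\star)}

\begin{document}

\begin{center}
{\Large \sc Engineered complete intersections: from the eliminant polytope to the eliminant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} Esterov computed the Newton polytope of the eliminant of a nondegenerate engineered complete intersection (ECI, also called a vertically parametrized system). We compute the eliminant itself, with all its coefficients.

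It is a specialization of the resultant of the ECI, which we write as an explicit product over mixed cells. The vertex coefficients of the resultant are alternating products of minors. Its truncation to any face is a product of resultants of simpler ECIs. Its other coefficients are given by an identity of the type $\log\det=\tr\log$.

We also replace nondegeneracy with a necessary and sufficient condition, and show that the polytope of the square-free eliminant is not a combinatorial invariant.
\end{quote}

\tableofcontents

For a Laurent polynomial $g$ and a covector $w$, the {\it truncation} $g^w$ is the sum of the terms of $g$ of the highest $w$-degree. For $u\in\R^A$ and $S\subset A$, we write $u(S):=\sum_{a\in S}u_a$. Monomials may have any non-zero coefficient.

\section{Introduction}

An engineered complete intersection is a system of equations obtained by substituting monomials with general coefficients into fixed linear equations \cite{E24,KKS}. General sparse systems, equations of critical points and steady state equations of reaction networks are all of this form.

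Eliminating $n$ variables from $n+1$ such equations leaves one equation, the {\it eliminant}. The main theorem of Esterov's elimination theory \cite[Section 2.2]{E25} finds its Newton polytope: if the ECI is nondegenerate, the support function of this polytope is a mixed shadow volume. The theorem says nothing about the coefficients, and the current way to find them is interpolation \cite{EMM}. In this paper, we obtain:

-- a closed formula for the whole eliminant (Theorem \ref{thmain} and Corollary \ref{cormain});

-- a factorization of its truncation to every face (Theorem \ref{thfaces} and Corollary \ref{cormain});

-- the exact set of coefficients for which Esterov's polytope is the right answer (Theorem \ref{thsharp}). This set can be larger than the nondegenerate locus, and our formula holds on all of it.

\begin{exa}
For the system $f=xf'=0$ with $f=c_0+c_1x+c_2x^2$, our formula, written at the two vertices of the Newton segment, reads
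$$c_1^2\exp\Bigl(-\sum_{j>0}\frac{2\cdot4^j}{2j}\Bigl(\frac{c_0c_2}{c_1^2}\Bigr)^j\Bigr)\quad\mbox{and}\quad 2^2c_0c_2\exp\Bigl(-\sum_{j>0}\frac{2\cdot4^{-j}}{2j}\Bigl(\frac{c_1^2}{c_0c_2}\Bigr)^j\Bigr).$$
Both expressions equal $\pm(c_1^2-4c_0c_2)$. In the factor $2^2$, the base is a minor of the coefficient matrix of the system, and the exponent is the volume of a cell.
\end{exa}

\subsection{Earlier results: resultants and discriminants}
For general polynomials with given Newton polytopes, Esterov and Khovanskii \cite{EKh} described the truncations of the eliminant. They found its vertex coefficients when the polytopes are in general position. For sparse resultants, the vertex terms and the truncations are due to Sturmfels \cite{S} (see also \cite{DJS}), and the signs to Arkhipova and Esterov \cite{AE}. The vertex terms of toric Chow forms, of principal $A$-determinants and of discriminants of smooth toric varieties are found in \cite[Chapters 8, 10, 11]{GKZ}. Morozov and Shakirov \cite{MS} extended $\log\det=\tr\log$ to resultants of dense forms.

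For arbitrary ECIs, the known results concern the polytope. Its vertices are computed by Esterov, Mohr and Mukhina \cite{EMM}. Our expression for the vertex {\it exponents} is a form of the positive formula of Dickenstein, Feichtner and Sturmfels \cite{DFS}, and we do not claim it as new. Checa and Kaihnsa \cite{CK} determine when the consistent systems form a hypersurface, compute its equation in special cases, and leave general formulas open.

Our proofs borrow the Poisson product formula (cf. \cite{DS}), polyhedral homotopies \cite{HS}, and the comparison of adjacent vertices along an edge \cite{GKZ}. Splitting a cycle into tori indexed by flags of a matroid appears in the work of Szenes and Vergne \cite{SV}.

\subsection{Eliminants and resultants of ECIs}
Fix a multiset $A\subset\Z^n$ of $N$ elements, vectors $v_a$, $a\in A$, spanning a complex space of dimension $n+1$, and exponents $\beta_a\in\Z^k$. Put
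$$F_c(x):=\sum_{a\in A}c_av_ax^a,\qquad cy^\beta:=(c_ay^{\beta_a})_{a\in A},\qquad q:=N-n-1.$$
Every ECI of $n+1$ linearly independent equations in $\CC^n_x\times\CC^k_y$ has the form
$$F_{cy^\beta}(x)=0.\eqno{(\diamondsuit)}$$
The {\it direct image} of a cycle counts the image of every component with the degree of the map, and ignores the components whose dimension drops.

\begin{defin}
1. Let $c\in\C^A$ be such that the scheme $V_c$ given by $(\diamondsuit)$ is a complete intersection, i.e. $\dim V_c\leqslant k-1$. The {\it eliminant} $E_c(y)$ is the equation of the direct image of $V_c$ in $\CC^k$. It is defined up to a monomial factor.

2. The set $W:=\{(c,x)\in\C^A\times\CC^n\,|\,F_c(x)=0\}$ is a vector bundle over $\CC^n$, and $\dim W=N-1$. The {\it resultant} $R=R(F)$ is the equation of its direct image under the projection $\pi:W\to\C^A$. It is defined up to a constant factor. It is a power of an irreducible polynomial if $\pi$ is generically finite, and a non-zero constant otherwise.
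\end{defin}

If $c$ is {\it nondegenerate} in the sense of \cite{E25}, then $V_c$ has the same tropical fan as for general $c$. Hence $E_c$ has the same Newton polytope as for general $c$, see \cite{ST} and \cite[Section 2]{E25}. We use nothing else about nondegeneracy.

\begin{problem}
1. Find all coefficients of $R$ and $E_c$.

2. Describe their truncations.

3. Find for which $c$ the eliminant has the generic Newton polytope.

4. Decide whether the exponents and the matroid of the vectors $v_a$ also determine the polytope of the eliminant taken without multiplicities.
\end{problem}

Section \ref{sans} states the answers to 1--3, and Sections \ref{strunc}--\ref{sdeg} prove them. The answer to 4 is negative (Proposition \ref{propmult}).

\section{The formula for the eliminant}\label{sans}

\subsection{Cells and walls}
By a {\it partition} we mean an ordered partition $\sigma=(S_1,\ldots,S_p)$ of $A$ into non-empty blocks. A function $\omega\in\R^A$ defines the partition into its level sets, listed from the highest to the lowest. We regard $\xi\in\R^n$ as the function $a\mapsto\langle\xi,a\rangle$ on $A$.

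\begin{defin}
1. Let $U_j$ be the span of the vectors $v_a$, $a\in S_1\cup\ldots\cup S_j$. For $a\in S_j$, let $v_a^\sigma$ be the class of $v_a$ in $U_j/U_{j-1}$. The {\it cancellation} of $F$ (cf. \cite{E25,EMM}) is the system
$$F^\sigma_c(x):=\sum_{a\in A}c_av_a^\sigma x^a\quad\mbox{with values in}\quad\bigoplus\nolimits_jU_j/U_{j-1}.$$
We denote it by $F^\omega$ if $\sigma$ is defined by $\omega$.

2. The {\it nullity} of a block $S$ is the dimension of the space of linear relations among $v_a^\sigma$, $a\in S$. The nullities of the blocks sum up to $q$. A block is {\it free} if its nullity is 0. It is a {\it circuit} if its nullity is 1 and the relation involves all its elements. (A single zero vector is a circuit.)

3. A {\it wall} is a partition whose blocks are all circuits. A {\it cell} is a partition with one free block, the other blocks being circuits. Thus a wall has $q$ blocks, and a cell has $q+1$. A cell $\sigma$ is {\it marked} if its free block consists of one element, denoted by $a(\sigma)$.
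\end{defin}

\begin{defin}
1. Let $M_\sigma$ be the $N\times(p+n)$ matrix whose columns are the indicator functions of the blocks and the $n$ coordinate functions on $A$. If $p=q+1$, it is square, and we put $\Vol\sigma:=|\det M_\sigma|$.

2. Let $\mathcal C_\sigma\subset\im M_\sigma$ be the cone of all $w\in\R^A$ such that $w+\xi$ defines $\sigma$ for some $\xi\in\R^n$. The {\it cells of} $w$ are the cells $\sigma$ with $w\in\mathcal C_\sigma$.

3. We call $w$ {\it generic} if it lies in no proper subspace of the form $\im M_\sigma$. Then every function $w+\xi$ has at least $q+1$ levels, and every cell of $w$ has positive volume and comes from a unique $\xi$.
\end{defin}

Choose an arbitrary volume form on every subspace spanned by some of the vectors $v_a$. If the vectors $v_a$, $a\in I$, are independent, let $[I]$ be the value that the form on their span takes on them. It is defined up to sign. For instance, $[I]$ can be taken to be a suitable minor of the matrix $(v_a)$.

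\begin{defin}
Let $S$ be the free block of a cell $\sigma$. Let $B\subset A$ index a basis of the span of the vectors $v_a$ from the blocks preceding $S$. The {\it weight} of $\sigma$ is
$$\Phi_\sigma:=\prod_{I\subset S}[B\cup I]^{(-1)^{|S\setminus I|}}.$$
Up to sign, it does not depend on $B$, because the exponents sum up to 0.
\end{defin}

Put $\Lambda:=\{u\in\Z^A\,|\,\sum u_a=0,\ \sum u_aa=0\}$ and $|u|:=\frac12\sum|u_a|$.

\begin{defin}\label{deftr}
Let $\sigma$ be a cell of positive volume marked by $a$, with circuits $C_1,\ldots,C_q$ in this order. For every $j$, choose a relation $\sum_b\lambda^j_bv_b=0$ that involves the elements of $C_j$, and besides them only elements of the preceding blocks. These relations form a basis of all relations among the vectors $v_b$. Put
$$\ell_b(z):=\sum_{j=1}^q\lambda^j_bz_j,\qquad \mathcal J_\sigma(z):=\pm\det\Bigl(\frac{\lambda^1_bz_1}{\ell_b},\ldots,\frac{\lambda^q_bz_q}{\ell_b},\,b_1,\ldots,b_n\Bigr)_{b\in A\setminus a}.$$
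We expand these functions in the domain $|z_1|\gg\cdots\gg|z_q|$, where the leading term of $\ell_b$ for $b\in C_j$ is $\lambda_b^jz_j$. Then $\mathcal J_\sigma$ is a power series in the ratios $z_{j+1}/z_j$, and we choose its sign so that it starts with $+\Vol\sigma$. For $u\in\Lambda$ with $u_a<0$, the {\it trace} is
$$\tr_\sigma(u):=\mbox{the constant term of }\ \mathcal J_\sigma(z)\prod_{b\in A}\ell_b(z)^{-u_b}.$$
\end{defin}

\subsection{The resultant}

\begin{theor}\label{thmain}
The resultant can be normalized so that, for all generic $w\in\R^A$ simultaneously,
$$R=\pm\prod_\sigma\Phi_\sigma^{\Vol\sigma}\prod_{\sigma\ \mathrm{marked}}c_{a(\sigma)}^{\Vol\sigma}\exp\Bigl(-\sum_{u\in\Lambda,\ u_{a(\sigma)}<0}\frac{\tr_\sigma(u)}{|u|}\,c^u\Bigr),\eqno{(*)}$$
where $\sigma$ runs over the cells of $w$. Omitting the exponentials gives the vertex term $R^w$.
\end{theor}

\begin{rem}
1. The $w$-degrees of the non-zero terms under the exponentials are negative and tend to $-\infty$ (Lemma \ref{lfinite}). So $(*)$ expresses every coefficient of $R$ as a finite sum.

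2. If the vectors $v_a$ are integer, take the lattice volume forms. Then every $[I]$ divides a non-zero maximal minor of the matrix $(v_a)$, so only primes dividing such minors occur in the vertex coefficients. If all maximal minors equal $0$ or $\pm1$, then all vertex coefficients equal $\pm1$. When every $v_a$ is a standard basis vector, this is the theorem of \cite{S}.

3. If $v_a=(1,a)$ and $A$ affinely generates $\Z^n$, then $R$ is the $A$-discriminant, and $[I]$ is the lattice volume of the simplex $I$. No smoothness of the toric variety is needed.

4. The resultants of \cite{CK} may come from fewer than $n+1$ equations. Adding affine linear equations with symbolic coefficients, we get a system whose $R$ is a positive power of such a resultant.
\end{rem}

\begin{exa}
Let $A=\{0,1,2,3\}$ and $v_a=(1,a)$, and let $w$ be close to $(0,2,2,0)$. All weights equal $\pm1$. The marked cells are $(\{1\},\{0,2\},\{3\})$ and $(\{2\},\{1,3\},\{0\})$, both of volume 2, so $R^w=c_1^2c_2^2$. For the first cell, with $s=z_2/z_1$, we have
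$$\ell=z_1\cdot(1,\,s-2,\,1-2s,\,s),\qquad\mathcal J=(2+2s)/(1-2s).$$
This gives $\tr(1,-2,1,0)=8$ and $\tr(1,-1,-1,1)=-2$. The second cell is symmetric. With $X=c_0c_2/c_1^2$ and $Y=c_1c_3/c_2^2$, we recover the discriminant of a cubic:
$$c_1^2c_2^2\exp(-4X-4Y+2XY+\cdots)=c_1^2c_2^2(1-4X-4Y+18XY+\cdots).$$
\end{exa}

We now turn to the faces. For $w\in\R^A$, let $\Xi(w)$ be the finite set of all $\xi\in\R^n$ such that the differences $a-b$, with $a$ and $b$ on the same level of $w+\xi$, span $\R^n$. The cancellation $F^\sigma$ inherits volume forms from $F$, by the rule
$$[I]^\sigma:=\prod\nolimits_j\,[B_j\cup(I\cap S_j)]\,/\,[B_j],$$
where $B_j$ indexes a basis of $U_{j-1}$. So Theorem \ref{thmain} normalizes $R(F^\sigma)$ as well.

For a partition $\tau$ into $q$ blocks, define $u_\tau\in\Lambda$ up to sign by $\langle u_\tau,\eta\rangle=\pm\det(M_\tau|\eta)$. If $\tau$ is a wall, let $\lambda_\tau\in\CC^A$ be the vector of coefficients of the relations in its blocks. Call a segment in $\R^A$ {\it generic} if its ends are generic, and each of its points lies in at most one proper subspace $\im M_\sigma$, this subspace being a hyperplane.

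\begin{theor}\label{thfaces}
1. For every $w\in\R^A$, the normalized resultants satisfy
$$R^w=\pm\prod_{\xi\in\Xi(w)}R(F^{w+\xi}).$$

2. For a generic segment $[w,w']$, the ratio of the vertex terms, including its sign, is
$$R^{w'}/R^w=\prod_\tau(-1)^{\gcd u_\tau}(c/\lambda_\tau)^{u_\tau}.$$
Here $\tau$ runs over the walls whose cones $\mathcal C_\tau$ meet the segment, and $\langle u_\tau,w'-w\rangle>0$.
\end{theor}

\subsection{The eliminant}
Let $P\subset\R^k$ be the image of the Newton polytope of $R$ under the map $u\mapsto\sum u_a\beta_a$. For $\gamma\in\R^k$, denote the function $a\mapsto\langle\gamma,\beta_a\rangle$ by $\gamma\beta$. Put
$$Z_c:=\{y\in\CC^k\,|\,F^\xi_{cy^\beta}\mbox{ has a root in }\CC^n\mbox{ for some }\xi\in\Q^n\setminus0\}.$$

\begin{theor}\label{thsharp}
Let $c\in\C^A$ be any point for which $V_c$ is a complete intersection.

1. The eliminant $E_c$ divides $R(cy^\beta)$, and its Newton polytope can be shifted into $P$. In particular, $E_c$ is a monomial if $P$ is a point.

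2. Assume that $P$ is not a point. The Newton polytope of $E_c$ equals $P$ up to a shift if and only if the following two conditions hold:

(a) for all $\gamma\in\Q^k$ outside finitely many hyperplanes and all $\xi\in\Q^n$, the system $F^{\gamma\beta+\xi}_{cy^\beta}(x)=0$ has no solutions in $\CC^n\times\CC^k$;

(b) the set $Z_c$ has codimension at least 2.

\noindent In this case, $E_c=R(cy^\beta)$ up to a monomial factor.

3. If $P$ is not a point, then (a) and (b) hold for general $c$, and hence for all nondegenerate $c$.
\end{theor}

Thus $P$ is the polytope computed in \cite{E25}, and the three theorems combine into our main result.

\begin{sledst}\label{cormain}
Assume that $P$ is not a point. Let the complete intersection $(\diamondsuit)$ be nondegenerate or, more generally, satisfy (a) and (b). Then its eliminant is obtained from $(*)$ by the substitution $c_a\mapsto c_ay^{\beta_a}$. For every $\gamma\in\R^k$, we have
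$$E_c^\gamma=\pm\prod_{\xi\in\Xi(\gamma\beta)}R(F^{\gamma\beta+\xi})(cy^\beta),\qquad\max\gamma|_P=\sum_\sigma\Vol\sigma\cdot\langle\gamma,\beta_{a(\sigma)}\rangle,$$
where $\sigma$ runs over the marked cells of a small generic perturbation of $\gamma\beta$.
\end{sledst}

\begin{rem}
1. Conditions (a) and (b) are in the spirit of Bernstein's second theorem \cite{B}. They are strictly weaker than nondegeneracy. For instance, $x$ is constant on the curve
$$1+y_1+y_2+xy_2=1+y_1+3y_2+2xy_2=0,$$
but not on a general curve with the same supports, so their tropical fans differ. Yet the eliminant $1+y_1-y_2$ has the generic Newton polygon.

2. If (a) or (b) fails, we only get a multiple of the eliminant, possibly zero. Also, the polytope theorem of \cite{E25} extends to Newtonian complete intersections, whereas our formulas are for ECIs only.
\end{rem}

\section{Truncations of resultants}\label{strunc}

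In this section, resultants are taken up to constant factors. Having fixed $a\in A$, we write $c=(c',c_a)$ and $w=(w',w_a)$.

\begin{lemma}[Poisson formula]\label{lpoisson}
There is a non-zero polynomial $h(c')$ with the following property. Let $\K\supset\C$ be an algebraically closed field, and let $c'\in\K^{A\setminus a}$ satisfy $h(c')\ne0$. Then the system $F_{(c',\rho)}(x)=0$ has finitely many solutions $(\rho,x)\in\K\times(\K^\star)^n$, and they are all nondegenerate. Moreover, $R(c',c_a)$ is a non-zero scalar multiple of the product of $c_a-\rho$ over these solutions.
\end{lemma}
\begin{proof}
The projection $W\to\C^{A\setminus a}$ is a map of smooth irreducible varieties of equal dimension. So it is a finite \'etale cover, possibly empty, over some open set $\{h\ne0\}$. The characteristic polynomial of the function $\rho$ on this cover is an equation of the direct image of $W$ in $\{h\ne0\}\times\C$. Hence it differs from $R$ by an invertible function on $\{h\ne0\}$. All of this persists over $\K$.
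\end{proof}

Let $\omega=w+\xi$ take the values $\omega_1>\cdots>\omega_p$. Split the flag $U_\bullet$, and let $\Theta_t$ multiply the summand $U_j/U_{j-1}$ by $t^{-\omega_j}$. Since $v_a\in U_j$ for $a\in S_j$, we have
$$\Theta_tF_{t^wc}(t^\xi x)=F^{w+\xi}_c(x)+(\mbox{terms with negative powers of }t).\eqno{(**)}$$

\begin{utver}\label{proptrunc}
For every $w\in\R^A$, we have $R^w=\mathrm{const}\cdot\prod_{\xi\in\Xi(w)}R(F^{w+\xi})$.
\end{utver}
\begin{proof}
Let $\K$ be the field of Hahn series in $t^{-1}$ with real exponents. It is algebraically closed, and the series of degree at most 0 in $t$ form a Henselian local ring with residue field $\C$.

Fix $a\in A$ and a general point $g\in\CC^{A\setminus a}$. Lemma \ref{lpoisson} applies to $F$ at $t^{w'}g$, and to each of the finitely many cancellations of $F$ at $g$. After division by a power of $t$, the polynomial $R(t^{w'}g,t^{w_a}s)\in\K[s]$ reduces to the non-zero polynomial $R^w(g,s)$. So the roots of the latter, with multiplicities, are the reductions of those roots $s$ of the former that have $\deg s\leqslant0$.

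By Lemma \ref{lpoisson}, these roots are indexed by the solutions of the form $(t^{w_a}s,t^\xi x)$, where $\xi\in\R^n$, $\deg s\leqslant0$ and $\deg x_i=0$. By $(**)$, the reduction of $(s,x)$ solves the system $F^{w+\xi}_{(g,s)}(x)=0$. All solutions of this system are nondegenerate, so each of them has a unique lift by Hensel's lemma.

Thus $R^w(g,s)$ and $\prod_{\xi\in\R^n}R(F^{w+\xi})(g,s)$ have the same roots with the same multiplicities. In particular, only finitely many factors depend on $c_a$. As $a$ is arbitrary, only finitely many factors are non-constant, and the ratio of their product to $R^w$ depends on none of the variables. Finally, if $\xi\notin\Xi(w)$, then infinitely many other $\xi$ give the same partition, so the corresponding factor is constant.
\end{proof}

\begin{lemma}\label{lfine}
Let $\sigma$ be a partition into at least $q$ blocks.

1. If $\sigma$ is a wall with $u:=u_\sigma\ne0$, and $m:=\gcd u$, then $R(F^\sigma)$ equals $((c/\lambda_\sigma)^{u/m}-1)^m$ up to a monomial factor.

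2. If $\sigma$ is not a wall, then $R(F^\sigma)$ is a monomial.

3. If $\sigma$ has more than $q$ blocks, this monomial is $c_{a(\sigma)}^{\Vol\sigma}$ when $\sigma$ is a marked cell, and a constant otherwise.
\end{lemma}
\begin{proof}
For a wall, the variety $W$ of the system $F^\sigma$ is parametrized by $c_b=\lambda_{\sigma,b}z_jx^{-b}$, $b\in S_j$. This is a shifted homomorphism of tori, whose matrix is $M_\sigma$ up to signs of columns. Its image is $\{(c/\lambda_\sigma)^{u/m}=1\}$, and its degree is the gcd of the maximal minors, that is, $m$. This proves 1.

Let $K$ be the set of all $b$ that take part in no relation among the vectors $v^\sigma_\bullet$. Every block not contained in $K$ has positive nullity. If $K=\varnothing$, this forces $\sigma$ to be a wall. Otherwise $c_b$ vanishes on $W$ for all $b\in K$, which proves 2. It also shows that the resultant is constant unless $K$ consists of one element $a$.

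If $K=\{a\}$ and there are more than $q$ blocks, then $\{a\}$ must be a block, and the other blocks must be $q$ circuits. So $\sigma$ is a cell marked by $a$. The same parametrization for $b\ne a$ is now a monomial map to $\{c_a=0\}$ of degree $\Vol\sigma$.
\end{proof}

\begin{sledst}\label{corvert}
For generic $w$, we have $R^w=r(w)\prod_\sigma c_{a(\sigma)}^{\Vol\sigma}$, where $\sigma$ runs over the marked cells of $w$ and $r(w)\in\C^\star$.
\end{sledst}

\section{Vertex coefficients}

\subsection{Crossing a wall}
The shape of the weights $\Phi_\sigma$ is explained by the following identity.

\begin{lemma}\label{lkey}
Let $\tau$ be a partition into $q$ blocks, and let $u\in\Z^A$ have zero sum on every block. Let $\sigma$ run over all cells obtained from $\tau$ by replacing one block $S$ with two consecutive blocks $S',S''$. Then
$$\prod_\sigma\Phi_\sigma^{u(S')}=\begin{cases}\pm\lambda_\tau^{-u}&\mbox{if $\tau$ is a wall,}\\ \pm1&\mbox{otherwise.}\end{cases}$$
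\end{lemma}
\begin{proof}
We compute the contribution of one block $S$. Splitting $S$ does not affect the other blocks. The relations in $S'$ are the relations in $S$ supported on $S'$. The relations in $S''$ are the restrictions to $S''$ of the relations in $S$. If some splitting of $S$ gives a cell, then $S$ has nullity 2 or 1.

{\it Nullity 2.} The free block lies elsewhere, so all the cells in question have the same weight, and $S'$ and $S''$ must both be circuits. The coordinates $b\in S$ are then non-zero linear functions on the plane of relations in $S$. Both parts are circuits if and only if $S''$ is a proportionality class of these functions. The classes partition $S$, so the total exponent is $\sum u(S')=-\sum u(S'')=-u(S)=0$.

{\it Nullity 1.} All the other blocks of $\tau$ are circuits. Let $\lambda$ be the relation in $S$, let $C$ be its support, and put $K:=S\setminus C$. Let $B$ index a basis for the blocks preceding $S$. The splittings that give cells are:

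(i) $S'=S\setminus D$ and $S''=D$, where $\varnothing\ne D\subset C$ and $D\ne S$;

(ii) $S'=C$ and $S''=K$, if $K\ne\varnothing$.

\noindent In the product over the splittings (i), the exponent of $[B\cup I]$ is
$$-\sum_{D\subset C\setminus I}(-1)^{|S\setminus I|-|D|}\,u(D).$$
We may include $D=\varnothing$ and $D=S$ here, because $u$ vanishes on them. This sum is 0 unless $C\setminus I$ consists of one element $b$. In that case $I=J\cup(C\setminus b)$ with $J\subset K$, and the sum equals $-(-1)^{|K\setminus J|}u_b$.

Fix $b_0\in C$, scale $\lambda$ so that $\lambda_{b_0}=1$, and put $\mu_J:=[B\cup J\cup(C\setminus b_0)]$. By Cramer's rule, $[B\cup J\cup(C\setminus b)]=\pm\lambda_b\mu_J$. So the splittings (i) contribute
$$\pm\prod_{J\subset K}\Bigl(\mu_J^{-u(C)}\prod_{b\in C}\lambda_b^{-u_b}\Bigr)^{(-1)^{|K\setminus J|}}.$$
If $K\ne\varnothing$, the factors $\lambda_b$ cancel. What remains is the weight of the cell (ii) to the power $-u(C)$, and this cancels with the contribution of that cell. If $K=\varnothing$, then $\tau$ is a wall and $u(C)=0$, so we get $\pm\prod_{b\in S}\lambda_b^{-u_b}$. Multiplying over all blocks proves the lemma.
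\end{proof}

\begin{proof}[Proof of Theorem \ref{thfaces}.2]
By Corollary \ref{corvert}, the vertex term is locally constant on the set of generic points. So it is enough to consider a short generic segment $[w^-,w^+]$ around one non-generic point $w^0$.

Every partition $\tau$ defined by a function $w^0+\xi$ has $\mathrm{rk}\,M_\tau\geqslant N-1$. So it has at least $q$ blocks, and if it has exactly $q$, then $u_\tau\ne0$ and $\xi$ is unique. By Proposition \ref{proptrunc} and Lemma \ref{lfine}, $R^{w^0}$ is a monomial times the product of $((c/\lambda_\tau)^{u_\tau/m}-1)^m$, $m=\gcd u_\tau$, over the walls with $w^0\in\mathcal C_\tau$. The terms $R^{w^\pm}$ are its truncations in the directions $\pm(w^+-w^-)$, and their ratio is as stated.
\end{proof}

\begin{utver}\label{propvert}
Put $\Pi_F(w):=\prod_\sigma\Phi_\sigma^{\Vol\sigma}$, the product over the cells of a generic $w$. Up to sign, the ratio $r(w)/\Pi_F(w)$ does not depend on $w$.
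\end{utver}
\begin{proof}
Modulo affine functions on $A$, the cone $\mathcal C_\sigma$ consists of the positive combinations of the indicator functions of the sets $S_1\cup\ldots\cup S_j$, $j<p$. For a cell of positive volume, it is an open simplicial cone. Its facets are the cones $\mathcal C_\tau$, where $\tau$ is obtained by merging two consecutive blocks. In particular, $\Pi_F$ is locally constant on the set of generic points. After a small shift, any two generic points are joined by a generic segment, so we again consider $[w^-,w^+]\ni w^0$ as above.

The cells of only one of the points $w^\pm$ are those whose cones have $w^0$ on a facet. They are obtained by splitting a block $S$ into $S',S''$ in a partition $\tau$ with $q$ blocks and $w^0\in\mathcal C_\tau$. Choose the sign of $u=u_\tau$ so that $\langle u,w^+-w^-\rangle>0$. By the definition of $u_\tau$, the volume of the split partition is $|u(S')|$. The new generator of its cone pairs with $u$ to $u(S')$. So this cone contains $w^+$ if $u(S')>0$, and $w^-$ if $u(S')<0$.

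Therefore $\Pi_F(w^+)/\Pi_F(w^-)$ is the product, over all such $\tau$, of the expressions in Lemma \ref{lkey}. It equals $\pm\prod\lambda_\tau^{-u_\tau}$ over the walls, which is $\pm r(w^+)/r(w^-)$ by Theorem \ref{thfaces}.2.
\end{proof}

From now on, we normalize $R$ so that $r(w)=\pm\Pi_F(w)$. This proves the part of Theorem \ref{thmain} that concerns the vertex terms.

\subsection{Proof of Theorem \ref{thfaces}.1}
We have to show that the constant in Proposition \ref{proptrunc} is $\pm1$. Take a generic $\eta\in\R^A$ and a small $\varepsilon>0$. Then $w+\varepsilon\eta$ is generic, and $(R^w)^\eta=R^{w+\varepsilon\eta}$. So it suffices to prove that
$$\Pi_F(w+\varepsilon\eta)=\pm\prod_{\xi\in\Xi(w)}\Pi_{F^{w+\xi}}(\eta).$$
Fix an unordered partition into $q+1$ blocks with positive volume. For every $f\in\R^A$, there is a unique $\xi(f)$ such that $f+\xi(f)$ is constant on these blocks. It is linear in $f$ and belongs to $\Xi(f)$. For generic $f$, the values on the blocks are distinct and order them. We compare the contributions of this unordered partition to the two sides.

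The system $F^\omega$, $\omega=w+\xi$, is a direct sum over the levels of $\omega$. Suppose that the blocks, ordered by $\eta$, form a cell of $F^\omega$. Then every circuit lies in one level. If the free block $S$ meets several levels, then the inherited bracket of $B\cup I$ is a product of factors, each depending only on the intersection of $I$ with a proper subset of $S$. In this case the weight is $\pm1$. So a non-trivial contribution requires $\omega$ to be constant on all blocks, that is, $\xi=\xi(w)$.

For this $\xi$, the function $w+\varepsilon\eta$ orders the blocks first by $\omega$, and then in the same way as $\eta$. On both sides, the vectors of a block are taken modulo the higher levels of $\omega$ and the preceding blocks of the same level. So we get a cell on one side if and only if we get one on the other. The brackets entering the two weights differ by a factor independent of $I$, so the weights agree up to sign. The volumes agree as well. $\hfill\square$

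\section{The remaining coefficients}

\begin{lemma}\label{lfinite}
Let $\sigma$ be a marked cell of a generic $w$. If $\tr_\sigma(u)\ne0$, then $\langle w,u\rangle<0$. Only finitely many such $u$ have $\langle w,u\rangle$ above a given number.
\end{lemma}
\begin{proof}
Let $G_i:=S_1\cup\ldots\cup S_i$. Grade the series of Definition \ref{deftr} by the total degree in the variables $z_j$ with $C_j\not\subset G_i$. For $b\notin G_i$, the form $\ell_b$ is homogeneous of degree 1. The factor $\mathcal J_\sigma$ and the factors $\ell_b^{-u_b}$ with $b\in G_i$ have only terms of non-negative degree (for $b=a(\sigma)$, because $u_b<0$). So all terms of the product have degree at least $-u(A\setminus G_i)=u(G_i)$, and $\tr_\sigma(u)\ne0$ implies $u(G_i)\leqslant0$.

Let $\omega_1>\omega_2>\cdots$ be the values of the function $w+\xi$ defining $\sigma$. Then $\langle w,u\rangle=\sum_i(\omega_i-\omega_{i+1})u(G_i)$. Since $\Vol\sigma\ne0$, the integers $u(G_i)$ determine $u\in\Lambda$. Both claims follow.
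\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmain}]
(1) The divisor of $R$ is invariant under the substitutions $c_a\mapsto s_0s^ac_a$. So $R/R^w-1$ is a sum of monomials $c^u$ with $u\in\Lambda$ and $\langle w,u\rangle<0$. For large real $t$, the series
$$\log(R/R^w)=\sum_{u\in\Lambda\setminus0}\kappa_uc^u$$
converges near the torus $\{|c_b|=t^{w_b}\}$. We shall prove that
$$u_a\kappa_u=\sum_{a(\sigma)=a}\tr_\sigma(u)\quad\mbox{whenever }u_a<0.\eqno{(\square)}$$
The negative entries of $u$ sum up to $-|u|$, so summing $(\square)$ over all such $a$ gives $(*)$.

(2) Let $\Gamma\subset\C^{A\setminus a}$ be the torus $\{|c_b|=t^{w_b}\}$. By Rouch\'e's theorem and Corollary \ref{corvert}, for every $c'\in\Gamma$ the polynomial $R(c',\cdot)$ has exactly $d:=\sum_{a(\sigma)=a}\Vol\sigma$ roots $\rho$ with $|\rho|<t^{w_a}$. Call them {\it small}. By the residue theorem, the sum of their $m$-th powers is the coefficient of $c_a^{-m}$ in
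$$c_a\,\partial\log R/\partial c_a=d+\sum u_a\kappa_uc^u.$$
Hence $u_a\kappa_u$ is the mean value over $\Gamma$ of the function $(c')^{-u'}\sum_{\rho\ \mathrm{small}}\rho^{-u_a}$.

(3) We now locate the small roots. Let $\sigma$ be a cell marked by $a$ and defined by $\omega=w+\xi$. Let $\theta_j$ be the value of $\omega$ on the circuit $C_j$. The formulas $c_b=\ell_b(z)x^{-b}$, $b\in A$, make $(z,x)$ coordinates on $W$. Rescale them by $z_j=t^{\theta_j}\tilde z_j$ and $x=t^\xi\tilde x$. Then
$$t^{-w_b}c_b=\sum\nolimits_jt^{\theta_j-\omega(b)}\lambda^j_b\tilde z_j\tilde x^{-b},$$
where $\lambda^j_b\ne0$ implies $\theta_j\leqslant\omega(b)$. As $t\to\infty$, this function tends locally uniformly to $\lambda^j_b\tilde z_j\tilde x^{-b}$ if $b\in C_j$, and to 0 if $b=a$.

So the holomorphic maps $\psi_t:(\tilde z,\tilde x)\mapsto t^{-w'}c'$ converge to a monomial covering $\psi$ of degree $\Vol\sigma$. The preimage of the unit torus under $\psi$ is a product of circles $\Gamma^0_\sigma$. By the inverse function theorem, for large $t$ every point $p\in\Gamma^0_\sigma$ has a unique nearby point $p_t$ with $\psi_t(p_t)=\psi(p)$. The points $p_t$ form a torus $\Gamma_\sigma\subset W$. It is a small deformation of $\Gamma^0_\sigma$, it covers $\Gamma$ with degree $\Vol\sigma$, and $|c_a|<t^{w_a}$ on it.

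Different cells have different $\xi$, so the tori $\Gamma_\sigma$ are disjoint for large $t$. Together they give $d$ distinct points of $W$ over every $c'\in\Gamma$. By Lemma \ref{lpoisson}, these points account for all small roots whenever $h(c')\ne0$, that is, almost everywhere on $\Gamma$.

(4) Orient $\Gamma_\sigma$ by its projection to $\Gamma$. Steps (2) and (3) give
$$u_a\kappa_u=\sum_{a(\sigma)=a}\frac1{(2\pi i)^{N-1}}\int_{\Gamma_\sigma}c^{-u}\bigwedge_{b\ne a}\frac{dc_b}{c_b}.$$
Since $u\in\Lambda$, the integrand equals $\pm\mathcal J_\sigma\prod_b\ell_b^{-u_b}\,\frac{dz}z\wedge\frac{dx}x$. The sign here is that of the determinant of the exponent matrix of $\psi$. The same sign compares our orientation with the standard orientation of $\Gamma^0_\sigma$, so the two signs cancel.

The integrand is a closed form near $\Gamma_\sigma^0$: the forms $\ell_b$, $b\ne a$, do not vanish there, and $\ell_a$ enters with a positive exponent. So we can integrate over $\Gamma^0_\sigma$ instead of $\Gamma_\sigma$. The ratios $|z_{j+1}/z_j|$ are small on $\Gamma^0_\sigma$, so the expansion of Definition \ref{deftr} converges there, and the integral picks out its constant term. This proves $(\square)$.
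\end{proof}

\section{Beyond nondegeneracy}\label{sdeg}

\subsection{Proof of Theorem \ref{thsharp}}
Let $D\subset\CC^k$ be an irreducible hypersurface, $y_0\in D$ a general point, and $c^0:=cy_0^\beta$. Since $\dim V_c\leqslant\dim D$, the projection of $V_c$ is finite over a neighborhood of $y_0$. Its fiber over $y_0$ is $\pi^{-1}(c^0)$.

If $R$ is constant, then $\pi$ has no non-empty finite fibers. So $E_c$ is a monomial, and the theorem holds. From now on, we assume that $R$ is not constant.

Let $\bar W$ be the closure of $W$ in $\C^A\times\mathbb{CP}^n$, and let $Z\subset\C^A$ be the projection of $\bar W\setminus W$. It is a closed set of codimension at least 2.

\begin{lemma}\label{linit}
Let $e\in\C^A$ and $w\in\Q^A$.

1. We have $R^w(e)=0$ if and only if $F_e^{w+\xi}$ has a root in $\CC^n$ for some $\xi\in\Q^n$.

2. We have $e\in Z$ if and only if $F_e^\xi$ has a root in $\CC^n$ for some $\xi\in\Q^n\setminus0$.
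\end{lemma}
\begin{proof}
Let $F^{w+\xi}_e(x)=0$. For this $x$, the left hand side of $(**)$ is a linear function of the coefficients, and it tends to a surjective one as $t\to+\infty$. So there are points $e(t)\to e$ with $(t^we(t),t^\xi x)\in W$. Then $R(t^we(t))=0$, which gives $R^w(e)=0$. If $w=0$ and $\xi\ne0$, then $t^\xi x$ tends to the boundary of the torus, so $e\in Z$.

Conversely, let $R^w(e)=0$. By Hurwitz's theorem, $e$ is a limit of points $e(t)$ with $R(t^we(t))=0$. As $\pi(W)$ is dense in $\{R=0\}$, we can take $t^we(t)\in\pi(W)$. The curve selection lemma then gives Puiseux series $e(t)\to e$ and $x(t)=t^\xi(x+o(1))$, $x\in\CC^n$, with $(t^we(t),x(t))\in W$. By $(**)$, we get $F^{w+\xi}_e(x)=0$. For $e\in Z$, apply the same argument with $w=0$ to a curve in $W$ that tends to a point of $\bar W\setminus W$ over $e$. Such a curve has $\xi\ne0$.
\end{proof}

Write $G_c(y):=R(cy^\beta)=\sum_{m\in P}r_m(c)y^m$. If $\gamma$ attains its maximum on $P$ only at a vertex $m$, then $R^{\gamma\beta}(cy^\beta)=r_m(c)y^m$. So Lemma \ref{linit} shows that:

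-- condition (a) means that the Newton polytope of $G_c$ is $P$;

-- $Z_c=\{y\,|\,cy^\beta\in Z\}$.

(1) {\it A local factorization.} The analytic local ring of $W$ at a point of the finite set $\pi^{-1}(c^0)$ is a finite Cohen--Macaulay module of codimension 1 over the local ring of $\C^A$ at $c^0$. By the Auslander--Buchsbaum formula, it is the cokernel of a square matrix. The determinant of this matrix is an equation of the direct image of the germ of $W$, because over a discrete valuation ring the order of the determinant equals the length of the cokernel.

Let $R'$ be the product of these determinants over $\pi^{-1}(c^0)$. The scheme $V_c$ is the pull-back of $W$ under $y\mapsto cy^\beta$, so the pulled back matrices present its local rings. Hence $R'(cy^\beta)$ equals $E_c$ near $y_0$, up to an invertible factor.

The rest of the fiber of $\bar W$ over $c^0$ is compact and lies in $\bar W\setminus W$. So, over a small ball around $c^0$, the variety $\bar W$ is the disjoint union of the above germs and an open piece $W''$ that is proper over the ball. Thus $R=R'R''$, where $R''$ is an equation of the direct image of $W''$. The projection is generically finite on every component of $W''$, so $R''$ vanishes exactly on the image of $W''$. In particular, $R''(c^0)=0$ if and only if $c^0\in Z$.

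Applying this to all $D$, we conclude that $E_c$ divides $G_c$, and that the quotient vanishes on $D$ if and only if $D\subset Z_c$. So $G_c/E_c$ is a monomial if and only if (b) holds. This proves the sufficiency of (a) and (b).

(2) {\it Limits.} Consider the rational map $\varphi:e\mapsto[G_e]$ from $\C^A$ to the projectivized space of polynomials supported on $P$. Let $[H]$ be any limit of $\varphi(e_i)$ with $e_i\to c$. Such limits exist by compactness.

Near $y_0$, the function $G_{e_i}$ is divisible by $R'(e_iy^\beta)$, which tends to $R'(cy^\beta)$. Counting zeros in a small disc transversal to $D$, we get $\ord_DH\geqslant\ord_DE_c$ by Hurwitz's theorem. So $E_c$ divides $H$, and its Newton polytope is a Minkowski summand of a polytope contained in $P$. This completes part 1.

(3) {\it Necessity.} Let $E_c$ have the Newton polytope $P$, which is not a point. By (2), every limit $H$ is proportional to $E_c$. So the closure of the graph of $\varphi$ has a single point over $c$, and $\varphi$ is regular at $c$ by Zariski's main theorem.

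The polynomials $r_m$ have no common factor. Indeed, an irreducible common factor would be homogeneous for the grading $\deg c_a=\beta_a$. It would also divide $R=\sum r_m$, so $R$ would be its power, and $P$ would be a point.

The local ring of $\C^A$ at $c$ is factorial, so the regularity of $\varphi$ implies that some $r_m(c)$ is non-zero. Hence $G_c$ is itself a limit $H$, and is proportional to $E_c$. This gives (a), and it gives (b) by step (1). Part 2 is proved.

(4) {\it General coefficients.} The map $(c,y)\mapsto cy^\beta$ is a trivial fibration over $\C^A$. So, for general $c$, we have $\dim V_c\leqslant k-1$, and $Z_c$ has codimension at least 2. Also $r_m(c)\ne0$ at all vertices $m$ of $P$. Thus (a) and (b) hold for general $c$. A nondegenerate $c$ gives the same eliminant polytope, so it satisfies (a) and (b) by part 2. $\hfill\square$

\subsection{Multiplicities cannot be dropped}
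One would also like a combinatorial formula for the polytope of the {\it square-free} equation of the projection. There is no such formula, even for general coefficients.

\begin{utver}\label{propmult}
For every $d\geqslant2$, there are two ECIs with the same exponents and the same matroid of the vectors $v_a$, with the following property. For all $c\in\CC^A$, the first one projects to a line in the plane, and the second one to an irreducible curve of degree $d$.
\end{utver}
\begin{proof}
For distinct non-zero numbers $p_1,\ldots,p_{2d}$, eliminate $x_0,\ldots,x_{2d}$ from the ECI
$$c_ix_i=c_0x_0-p_ic_*\quad(i=1,\ldots,2d),$$
$$c'_1y_1=c''_1x_1\cdots x_d,\qquad c'_2y_2=c''_2x_{d+1}\cdots x_{2d}.$$
Its matroid is the direct sum of a uniform matroid of corank 2 and two pairs of parallel elements, whatever the numbers $p_i$ are. After rescaling the variables, the projection is parametrized by
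$$y_1=\prod\nolimits_{i\leqslant d}(x_0-p_i),\qquad y_2=\prod\nolimits_{i>d}(x_0-p_i).$$
For $y_1=x_0^d-1$ and $y_2=x_0^d-2$, it is the line $y_1-y_2=1$. For $y_1=x_0^d-1$ and $y_2=x_0^d+\varepsilon x_0-2$ with small $\varepsilon\ne0$, it is the irreducible curve $\varepsilon^d(y_1+1)=(y_2-y_1+1)^d$.
\end{proof}

\end{document}
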